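\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kv}{\kappa_{\mathrm{vH}}}
\newcommand{\kl}{\underline{\kappa}}
\newcommand{\ku}{\overline{\kappa}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
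\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Lifshits tails at degenerate band edges]{Lifshits tails at degenerate band edges in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study alloy-type random perturbations of periodic operators on $\Z^d$ or $\R^d$ at a band edge of arbitrary degeneracy. In every dimension we decide when the Lifshits exponent equals the van Hove exponent: it does if and only if the latter is realised by a box in fixed linear coordinates of momentum space. If the band attains its minimum non-degenerately on a manifold of codimension $n$, then the Lifshits exponent is $(d+n)/4$ precisely when the second fundamental form has full non-commutative rank everywhere. The proofs rest on concentration of measure, an inverse theorem for the additive energy and a Kakeya-type estimate.
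\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Near a spectral edge, the integrated density of states of a periodic operator grows like a power $E^{\kv}$ of the distance to the edge. Disorder replaces this van Hove law by a Lifshits tail $\exp\{-E^{-\kappa}\}$. A priori the two exponents describe unrelated effects, but they agree in many models. This is so for the Anderson model and its continuum version \cite{KiMa,Si}, for Dirichlet Laplacians on percolation graphs \cite{KiMu,MuSt}, and on amenable Cayley graphs \cite{AV}. Kuttruf and M\"uller \cite{KuMu} added the hierarchical Anderson model to the list. They drew attention to how widespread the coincidence is and explained it heuristically: a state of low energy has to spread over a volume $E^{-\kv}$. This raises the question of what the exact condition for the coincidence is.

Periodic operators are the natural class in which to ask it, because their band edges can have a rich geometry. Klopp \cite{Kl} proved that the Lifshits exponent at an edge of a periodic Schr\"odinger operator is $d/2$ if and only if $\kv=d/2$. This non-degenerate situation is generic, as Tao and Yang recently showed \cite{TY}. Degenerate edges do occur, for instance for lattice operators \cite{FK}, and are much harder to treat. For $d=2$, Klopp and Wolff \cite{KW} established Lifshits behaviour at all open band edges. At simple edges they expressed the exponent through Newton polygons in \emph{linear} coordinates, whereas $\kv$ involves non-linear ones \cite{Va}. So the two exponents can differ. We know of no published counterpart of their work for $d\ge3$.

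The present paper answers the question in all dimensions, with no condition on the degeneracy or the multiplicity of the edge. By Theorem~\ref{main}, the Lifshits exponent is never smaller than $\kv$. It equals $\kv$ if and only if the low-energy region of momentum space contains a box of volume $E^{\kv}$ with fixed axes. Theorem~\ref{curved} treats the opposite extreme, where the band has its minimum on a curved manifold. It gives the exact exponent under a curvature condition which is also necessary for that value.

The use of anisotropic trial functions and of Fourier restriction ideas for Lifshits tails goes back to \cite{KW}. Our upper bounds follow another route. Talagrand's inequality \cite{Ta} reduces them to an uncertainty principle. For Theorem~\ref{main} we prove that a polynomial sublevel set with large additive energy contains a large parallelepiped. The count of cubes behind this is in the spirit of \cite{Go,Sh}. For Theorem~\ref{curved} we use Guth's polynomial method and adapt his box estimate \cite{Gu}. We do not use $\ell^2$-decoupling, which is available for all surfaces in $\R^3$ but fails in that form in higher dimensions \cite{GMO}.

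One problem remains open here. When the criterion of Theorem~\ref{main} fails and Theorem~\ref{curved} does not give the exponent, we obtain bounds only. We then neither compute the exponent nor prove that it exists.

Section~\ref{model} describes the model and states the two theorems. In Sect.~\ref{reduction} we pass from the random operator to a deterministic problem. The theorems are proved in Sects.~\ref{proof1} and~\ref{proof2}. The appendix lists the facts about traces and subanalytic sets that we need.

\section{Model and results}\label{model}

Let $d\in\mathbb N$ and let $\mathfrak h$ be a separable Hilbert space. We consider
\begin{equation}
 H^\omega:=H_0+V^\omega \qquad\text{on } \ell^2(\Z^d;\mathfrak h).
\end{equation}
The Fourier transform is $\hat\psi(\theta):=\sum_x e^{-2\pi i x\cdot\theta}\psi(x)$ with $\theta\in\T^d:=\R^d/\Z^d$. We write $|S|$ for Lebesgue measure and $\#A$ for cardinality. Subsets of $\T^d$ are identified with their periodic lifts when convenient. Our hypotheses are as follows.
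\begin{enumerate}
\item[(H1)] $H_0$ is self-adjoint, bounded below and commutes with the lattice translations. For some $z$ below its spectrum, the fibres $(H_0(\theta)-z)^{-1}$ are compact and real analytic in $\theta$.
\item[(H2)] Let $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ be the eigenvalues of $H_0(\theta)$. There are $m\in\mathbb N_0$ and $g>0$ such that $\lambda_j\le-g$ for $j\le m$, while $\lambda:=\lambda_{m+1}$ has minimum $0$. The set $Z:=\{\lambda=0\}$ has measure zero.
\item[(H3)] $(V^\omega\psi)(x)=\sum_y\omega_{x-y}v_y\psi(x)$, where the sum is finite and the $v_y\ge0$ are bounded operators on $\mathfrak h$. The form of $v_0$ is positive definite on $\ker H_0(\theta)$ for all $\theta\in Z$. The $\omega_x$ are i.i.d.\ with values in $[0,1]$ and mean $\bar\omega>0$, and $\PP[\omega_0\le t]\ge ct^{\mu}$ for some $c,\mu>0$ and all small $t>0$.
\end{enumerate}
The trace per unit volume of a covariant random operator $B$ is $\tau(B):=\EE[\tr_{\mathfrak h}B(0,0)]$. The \emph{integrated density of states} is $N(E):=\tau\big(\one_{]-\infty,E]}(H^\omega)\big)$, and $N_0$ denotes that of $H_0$. Finally, we require that the disorder does not close the gap.
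\begin{enumerate}
\item[(H4)] $N(-g)=m$.
\end{enumerate}
Since $N\le N_0$ and $N_0(0)=m$, this means that $N=m$ on $[-g,0]$. Hypothesis (H4) is automatic at the bottom of the spectrum. It also holds, with a smaller $g$, if $\sup_\omega\|V^\omega\|$ is less than the length of the gap.

The setting includes all periodic lattice operators with exponentially decaying hopping, at any edge that is not a flat band. Upper edges are covered by a change of sign. With $\mathfrak h=L^2([0,1[^d)$ it includes $-\Delta+W$ for bounded periodic $W$. The single-site potential may then be any bounded, compactly supported, non-negative function that is bounded away from zero on an open set. The positivity in (H3) follows from unique continuation. Bernoulli variables are allowed.

We call $\Sigma_E:=\{\theta\in\T^d:\lambda(\theta)\le E\}$ the \emph{Fermi sea}. For small $E>0$ we have $|\Sigma_E|\le N_0(E)-m\le C|\Sigma_E|$. By (S4) in the appendix, the \emph{van Hove exponent}
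\begin{equation}
 \kv:=\lim_{E\searrow0}\frac{\ln[N_0(E)-m]}{\ln E}=\lim_{E\searrow0}\frac{\ln|\Sigma_E|}{\ln E}
\end{equation}
exists and is a positive rational number. The \emph{lower} and \emph{upper Lifshits exponents} are
\begin{equation}
 \kl:=\liminf_{E\searrow0}\frac{\ln\big|\ln[N(E)-m]\big|}{|\ln E|},\qquad
 \ku:=\limsup_{E\searrow0}\frac{\ln\big|\ln[N(E)-m]\big|}{|\ln E|}.
\end{equation}

\begin{definition}
A \emph{linear box} consists of a point $\theta_0$, a basis $e_1,\dots,e_d$ of $\R^d$, numbers $a_1,\dots,a_d\ge0$ and a non-empty open set $O\subset\R^d$ such that
\begin{equation}
 \sup_{s\in O}\;\lambda\Big(\theta_0+\sum_{j=1}^d s_jE^{a_j}e_j\Big)\le CE
\end{equation}
for some $C$ and all small $E>0$. Its \emph{weight} is $a_1+\dots+a_d$.
\end{definition}

Comparing volumes shows that every weight is at least $\kv$. Our main result is

\begin{theorem}\label{main}
Assume \textup{(H1)--(H4)}. Then $\kl\ge\kv$, and the following statements are equivalent.
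\begin{enumerate}
\item[\textup{(i)}] $\kl=\kv$.
\item[\textup{(ii)}] The Lifshits exponent exists and equals the van Hove exponent, that is,
\[
 \lim_{E\searrow0}\frac{\ln\big|\ln[N(E)-m]\big|}{\ln E}=-\kv .
\]
\item[\textup{(iii)}] There is a linear box of weight $\kv$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\lambda$ is analytic near $Z$, as it is at a simple edge. Then (iii) says that, at some $\theta_0\in Z$ and in some linear coordinates, all monomials $s^\alpha$ in the Taylor series of $\lambda$ obey $a\cdot\alpha\ge1$ for an $a\ge0$ with $\sum_j a_j=\kv$. Equivalently, the Newton distance in these coordinates is $1/\kv$. This is the condition of linear adaptedness, familiar from Fourier restriction theory \cite{IM}. For simple edges in $d=2$ the criterion can be read off from \cite{KW,Va}.
\end{remark}

\begin{remark}\label{intuition}
A state of energy $E$ has its momenta in $\Sigma_E$. It must also sit on a set $A$ where the potential is unusually small, which costs a probability of roughly $\exp\{-\#A\}$. The uncertainty principle gives $\#A\gtrsim1/|\Sigma_E|$. Near equality is possible only if $\Sigma_E$ is almost closed under $(\theta_1,\theta_2,\theta_3)\mapsto\theta_1+\theta_2-\theta_3$. For the hierarchical Laplacian the Fermi seas are subgroups of the dual group, in agreement with \cite{KuMu}. For analytic bands we shall see that near equality forces a box.
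\end{remark}

We turn to curved edges. Assume that
\begin{enumerate}
\item[(H5)] $Z$ is a compact real-analytic submanifold of $\T^d$ of dimension $k\ge1$ and codimension $n=d-k$, and $c\dist(\theta,Z)^2\le\lambda(\theta)\le C\dist(\theta,Z)^2$.
\end{enumerate}
Then $\kv=n/2$. With $\II_\theta$ the vector-valued second fundamental form of $Z$, we set
\begin{equation}\label{defect}
 \iota:=\max\big\{\dim U+\dim W-k:\ \theta\in Z,\ U,W\subseteq T_\theta Z,\ \II_\theta(U,W)=0\big\}\ge0,
\end{equation}
where $U$ and $W$ are linear subspaces. The number $k-\iota$ is the least \emph{non-commutative rank} \cite{FR} of the matrix spaces defined by the $\II_\theta$.

\begin{theorem}\label{curved}
Under \textup{(H1)--(H5)} we have
\begin{equation}
 \frac{d+n}{4}-\frac{\iota}{4}\;\le\;\kl\;\le\;\ku\;\le\;\frac{d+n}{4}-\frac{\iota}{12}\,.
\end{equation}
In particular, the Lifshits exponent exists and equals $(d+n)/4$ if and only if $\iota=0$.
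\end{theorem}

\begin{remark}
(a) We have $\iota=0$ if at each point some component of $\II_\theta$ is non-singular. An example is $H_0(\theta)=(\sum_j\cos2\pi\theta_j-\gamma)^2$ with $d\ge2$ and $d-1<\gamma<d$. Its Lifshits exponent is $(d+1)/4$, while $\kv=1/2$. The condition $\iota=0$ is weaker than this, however. It holds for the form $(x,y)\mapsto x\times y$ on $\R^3\times\R^3$, all of whose components are singular. Related semistability conditions appear in \cite{Gr}.

(b) Under (H5), the two exponents agree if and only if a component of $Z$ is flat. Indeed, a box within distance $CE^{1/2}$ of $Z$ has $n$ exponents $a_j\ge1/2$. If its weight is $n/2$, the other $a_j$ vanish, so that $Z$ contains an open piece of a $k$-plane. Conversely, such a piece gives a box of weight $n/2$.
\end{remark}

In the proofs, $C$ and $c$ denote positive constants which may change from line to line and may depend on $\eps$, but not on $E$. The energy $E>0$ is always assumed to be small.

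\section{Reduction to an uncertainty principle}\label{reduction}

We first describe the edge locally. Let $\theta_0\in Z$, let $J_0\colon\mathbb C^\nu\to\mathfrak h$ be an isometry onto $\ker H_0(\theta_0)$, and let $\Pi(\theta)$ be the analytic spectral projection that continues this kernel. Then $J:=\Pi J_0(J_0^*\Pi J_0)^{-1/2}$ is an analytic family of isometries, and
\begin{equation}
 H_0(\theta)J(\theta)=J(\theta)M(\theta)
\end{equation}
with an analytic $\nu\times\nu$ matrix $M(\theta)\ge0$ whose lowest eigenvalue is $\lambda(\theta)$. We cover $Z$ by finitely many small open cubes, called \emph{charts}, on neighbourhoods of whose closures such a representation holds. It follows that $\lambda$ is Lipschitz continuous and subanalytic near $Z$. By (H3) and compactness, there are $c_0,E_0>0$ with
\begin{equation}\label{positive}
 \langle\psi,v_0\psi\rangle\ge c_0\|\psi\|^2\qquad\text{for all }\psi\in\ran\one_{[0,E_0]}(H_0).
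\end{equation}
Let $\adj$ denote the adjugate matrix. On a chart, the analytic functions $p:=\det(M+E)$ and $q:=\tr\adj(M+E)$ satisfy
\begin{equation}\label{pq}
 E^{\nu-1}\le q\le C,\qquad p/q\le\lambda+E\le\nu p/q .
\end{equation}

For $\Sigma\subseteq\T^d$ let $\ell^2_\Sigma$ be the space of scalar functions $u\in\ell^2(\Z^d)$ whose Fourier transform vanishes outside $\Sigma$.

\begin{lemma}[Upper bound]\label{upper}
There are $\eta,c,C_1>0$ such that the following holds for all small $E$. Let $n_*\in\mathbb N$ and suppose that
\begin{equation}\label{UP}
 \|\one_Au\|^2\le\eta\|u\|^2\qquad\text{whenever } u\in\ell^2_{\Sigma_{C_1E}}\text{ and }\#A\le n_*.
\end{equation}
Then $N(E)-m\le C_1e^{-cn_*}$.
\end{lemma}

\begin{proof}
Let $\Pi^\omega$ be the projection onto $\ran\one_{]-\infty,E]}(H^\omega)\cap\ran\one_{[0,\infty[}(H_0)$. By \eqref{kaplansky},
\begin{equation}\label{dim}
 N(E)-m\le\tau(\Pi^\omega).
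\end{equation}
Let $\psi\in\ran\Pi^\omega$ be a unit vector. The numbers $\langle\psi,H_0\psi\rangle$ and $\langle\psi,V^\omega\psi\rangle$ are non-negative, and their sum is at most $E$. Put $P:=\one_{[0,\Lambda E]}(H_0)$ with $\Lambda\ge2$, and $w:=v_0^{1/2}P\psi$. Then $\|\psi-P\psi\|^2\le1/\Lambda$. Hence $\|w\|^2\ge c_0/2$ by \eqref{positive}, and $\sum_x\omega_x\|w(x)\|^2\le2E+2\|v_0\|/\Lambda$. We set $t:=\bar\omega/8$ and fix $\Lambda$ so large that
\begin{equation}\label{fluct}
 \sum_x(\bar\omega-\omega_x)\|w(x)\|^2\ge4t\|w\|^2 .
\end{equation}

Next we localise. Choose a unit vector $\chi\in\ell^2(\Z^d)$ with $\supp\hat\chi\subseteq\{|\theta|\le E\}$ and $\sum_{|x|>E^{-2}}|\chi(x)|^2\le t$. Write $\chi_y:=\chi(\,\cdot-y)$. Since $\lambda$ is Lipschitz, all scalar components of $\chi_yw$ belong to $\ell^2_\Sigma$, where $\Sigma:=\Sigma_{C_1E}$ and $C_1$ is large. Define
\[
 X_y:=\sup\Big\{\sum_{|x-y|\le E^{-2}}(\bar\omega-\omega_x)|u(x)|^2:\ u\in\ell^2_\Sigma,\ \|u\|\le1\Big\}\in[0,1]
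\]
and $b:=\sum_{y:\,X_y>2t}|\chi_y|^2$. Inserting $\sum_y|\chi_y|^2=1$, we bound the left-hand side of \eqref{fluct} by
\[
 t\|w\|^2+\sum_yX_y\|\chi_yw\|^2\le3t\|w\|^2+\langle w,bw\rangle .
\]
Therefore $\langle\psi,PbP\psi\rangle\ge c$ for all unit vectors $\psi\in\ran\Pi^\omega$. Taking the trace yields
\begin{equation}\label{tracebound}
 c\,\tau(\Pi^\omega)\le\tau(PbP)=\tau(P)\,\PP[X_0>2t].
\end{equation}

It remains to estimate this probability. Let $P_\Sigma$ project onto $\ell^2_\Sigma$ and let $B_x:=P_\Sigma\one_{\{x\}}P_\Sigma$. These operators have rank one and obey $\sum_xB_x^2\le|\Sigma|$. The matrix Hoeffding inequality \cite[Thm.~1.3]{Tr} gives
\[
 \PP[X_0>t]\le CE^{-2d}\exp\{-t^2/(8|\Sigma|)\}\le1/2,
\]
because $\kv>0$. Talagrand's inequality \cite[Sect.~4.1]{Ta} states that $\PP[\mathcal A]\,\PP[d_{\mathcal A}\ge s]\le e^{-s^2/4}$ for
\[
 d_{\mathcal A}(\omega):=\sup_{\|\alpha\|_2\le1}\ \inf_{\omega'\in\mathcal A}\ \sum_{x:\,\omega_x\ne\omega'_x}\alpha_x .
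\]
We apply it to $\mathcal A:=\{X_0\le t\}$ and the finitely many variables with $|x|\le E^{-2}$. Suppose that $X_0(\omega)>2t$ and let $u$ witness this. Then $\sum_{x:\,\omega_x\neq\omega'_x}|u(x)|^2>t$ for every $\omega'\in\mathcal A$. Let $A$ consist of $n_*$ sites where $|u|$ is largest, and take $\eta:=t/2$. By \eqref{UP}, the set $A$ contributes at most $t/2$ to the sum. Outside $A$ we have $|u|^2\le1/n_*$, so that $\alpha:=n_*^{1/2}|u|^2\one_{A^c}$ is admissible. Thus $d_{\mathcal A}(\omega)\ge tn_*^{1/2}/2$, and $\PP[X_0>2t]\le2e^{-t^2n_*/16}$. Together with \eqref{dim} and \eqref{tracebound} this proves the lemma.
\end{proof}

A \emph{parallelepiped} is a set $\theta+T[-1,1]^d$ with an invertible matrix $T$.

\begin{lemma}[Lower bound]\label{lower}
Suppose that, for all small $E$, the set $\Sigma_{CE}$ contains a parallelepiped of diameter at most $C$ and volume at least $cE^\kappa$. Then $\ku\le\kappa$. In particular, $\ku$ is at most the weight of any linear box.
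\end{lemma}

\begin{proof}
Fix $\eps>0$ and shrink the parallelepiped by the factor $E^\eps$. We obtain a set $K=\theta_K+T[-1,1]^d$ inside a chart, with $\|T\|\le CE^\eps$ and $|K|\ge cE^{\kappa+d\eps}$.

Let $q_0:=\max_K\|\adj(M+E)\|\ge E^{\nu-1}$. Choose a unit vector $e\in\mathbb C^\nu$ such that $w:=q_0^{-1}\adj(M+E)e$ has $\max_K|w|=1$. We have $(M+E)w=(p/q_0)e$, so \eqref{pq} gives $|Mw|\le CE$ on $K$. A Taylor polynomial $\tilde w$ of $w$ at $\theta_K$, of a degree depending only on $\eps$ and $\nu$, approximates $w$ on $K$ up to an error $E$. Fix $0\ne\beta\in C_c^\infty(]-1,1[^d)$ and define $\psi$ by
\[
 \hat\psi(\theta):=\beta\big(T^{-1}(\theta-\theta_K)\big)J(\theta)\tilde w(\theta).
\]
All norms on polynomials of bounded degree are equivalent. Hence $\|\psi\|^2\ge c|K|$ and $\|H_0\psi\|\le CE\|\psi\|$, and all derivatives of $s\mapsto\hat\psi(\theta_K+Ts)$ are bounded uniformly in $E$. Integration by parts yields
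\[
 \|\psi(x)\|\le C_j|K|\,(1+|T^{\mathsf T}x|)^{-j}\qquad\text{for every } j\in\mathbb N.
\]
Consequently $\|\one_{A^c}\psi\|\le E\|\psi\|$ for $A:=\{x\in\Z^d:|T^{\mathsf T}x|\le E^{-\eps}\}$, and $\#A\le CE^{-\kappa-2d\eps}$.

Consider the event that $\omega_{x-y}\le E$ for all $x\in A$ and all $y$ with $v_y\ne0$. By (H3), its probability $\pi$ is at least $\exp\{-C\,\#A\,|\ln E|\}$. On this event $\|H^\omega\psi\|\le C_2E\|\psi\|$, and so $\langle\psi,\one_I(H^\omega)\psi\rangle\ge\frac34\|\psi\|^2$ for $I:=[-2C_2E,2C_2E]$. The operator $G:=\EE[\one_I(H^\omega)]$ commutes with translations. Its fibres are non-negative, and $\int\tr G(\theta)\,d\theta=N(2C_2E)-m$ by (H4). Therefore
\[
 c|K|\pi\le\langle\psi,G\psi\rangle\le\|\hat\psi\|_\infty^2\,[N(2C_2E)-m].
\]
This gives $\ku\le\kappa+2d\eps$, and $\eps$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

Remark~\ref{intuition} suggests looking at the \emph{additive energy} of a bounded measurable set $S\subset\R^d$,
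\begin{equation}
 \cE(S):=\|\one_S*\one_S\|_2^2=\int r(h)^2\,dh,\qquad r(h):=|S\cap(S-h)|.
\end{equation}
It obeys $\cE(S)\le|S|^3$. The next lemma shows that a polynomial which is small on a set of nearly maximal energy is small on a parallelepiped of comparable volume.

\begin{lemma}\label{inverse}
For $D\in\mathbb N$ and $\eps\in\,]0,1[$ there is $C=C(d,D,\eps)$ with the following property. Let $|S|>0$, $\diam S\le1$ and $\cE(S)\ge|S|^3/\Theta$ with $\Theta\ge1$. Let $f$ be a polynomial of degree at most $D$ with $|f|\le1$ on $S$. Then there is a parallelepiped $K$ with centre in $S$ and $\diam K\le2d\diam S$ such that
\[
 |K|\ge C^{-1}\Theta^{-C}|S|^{1+\eps}\qquad\text{and}\qquad |f|\le C\ \text{ on }K.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: There are many cubes.} An \emph{$l$-cube} is a tuple $(\xi,h_1,\dots,h_l)$ such that $\xi+\sum_{i\in I}h_i\in S$ for all $I\subseteq\{1,\dots,l\}$. Let $c_l(S)$ be the measure of the set of $l$-cubes. Then $c_2(S)=\cE(S)$ and $c_l(S)\le|S|^{l+1}$. If $r_l(h_1,\dots,h_l)$ denotes the measure of the set of possible $\xi$, then $c_l(S)=\int r_l$ and $c_{l+1}(S)=\int r_l^2$.

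Suppose that $c_l(S)\ge|S|^{l+1}/\Theta_l$ for some $l\ge2$ and $\Theta_l\ge1$. Let $F:=\{h:r(h)>|S|/(2l\Theta_l)\}$. Since $\int r=|S|^2$, we have $|F|\le2l\Theta_l|S|$. The cubes with $h_1\notin F$ have measure
\[
 \int_{F^c}c_{l-1}\big(S\cap(S-h)\big)\,dh\le\int_{F^c}r(h)^l\,dh\le\frac{|S|^{l+1}}{2l\Theta_l}.
\]
By symmetry, $\int_{F^l}r_l\ge c_l(S)/2$. The Cauchy--Schwarz inequality gives
\[
 c_{l+1}(S)\ge\frac{c_l(S)^2}{4|F|^l}\ge\frac{|S|^{l+2}}{4\Theta_l^2(2l\Theta_l)^l}.
\]
By induction, $c_l(S)\ge|S|^{l+1}/(C_l\Theta^{C_l})$ for all $l\ge2$.

\emph{Step 2: Some cube is non-degenerate.} Fix an integer $j_0\ge dD^2/\eps$ and put $l:=dDj_0+1$. Given vectors that span $\R^d$, select $d$ of them, say $b=(b_1,\dots,b_d)$, with maximal $|\det b|$. By Cramer's rule, all the others lie in $K_b:=\{\sum_is_ib_i:|s_i|\le1\}$, a set of volume $2^d|\det b|$.

Now consider the $l$-cubes for which some $d+1$ of the $h_i$ have all their $d\times d$ determinants at most $v$ in modulus. Up to a null set, one $h_i$ is then confined to a set of volume at most $2^dv$ determined by the other ones. These other ones lie in $S-\xi$. So these cubes have measure at most $C|S|^lv$. By Step 1 we can choose $v=C^{-1}\Theta^{-C}|S|\le1$ and find an $l$-cube in which any $d+1$ of the $h_i$ include $d$ with $|\det|>v$.

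\emph{Step 3: Comparable bases.} From $h_1,\dots,h_l$ we remove $Dj_0$ bases one after another, each time one of maximal $|\det|$ among the remaining vectors. The moduli of their determinants decrease and lie in $[v,1]$. So there are $D$ consecutive bases $b^1,\dots,b^D$ with
\[
 |\det b^1|\le\Lambda|\det b^D|,\qquad\Lambda:=v^{-1/j_0}.
\]
The matrix $(b^j)^{-1}b^D$ has entries at most $1$ and determinant at least $1/\Lambda$ in modulus. Hence
\begin{equation}\label{comparable}
 K_{b^D}\subseteq dK_{b^j}\quad\text{and}\quad K_{b^j}\subseteq C\Lambda K_{b^D}\qquad(1\le j\le D).
\end{equation}

\emph{Step 4: Finite differences.} Let $f_j$ be the $j$-th derivative of $f$ at $\xi$, regarded as a $j$-linear form. Let $\|f_j\|$ be its maximal modulus on $(K_{b^D})^j$. Take a vector $h^i$ from $b^i$ for each $i\le j$. The iterated difference of $f$ at $\xi$ with steps $h^1,\dots,h^j$ involves only vertices of the cube, so its modulus is at most $2^j$. It equals $f_j(h^1,\dots,h^j)$ plus a fixed linear combination of values of the $f_{j'}$, $j'>j$, on the same vectors. By \eqref{comparable},
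\[
 \|f_j\|\le C\big(1+\Lambda^D\max_{j'>j}\|f_{j'}\|\big).
\]
Downward induction gives $\|f_j\|\le C\Lambda^{D^2}$ for $1\le j\le D$. Thus $|f|\le C$ on $K:=\xi+\Lambda^{-D^2}K_{b^D}$, and $|K|\ge\Lambda^{-dD^2}v\ge v^{1+\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every $u\in\ell^2_\Sigma$ satisfies $|u(x)|^2\le|\Sigma|\,\|u\|^2$. So \eqref{UP} holds with $n_*=\lfloor\eta/|\Sigma_{C_1E}|\rfloor$, and Lemma~\ref{upper} gives $\kl\ge\kv$. Together with Lemma~\ref{lower} this shows that (iii) implies (ii). Clearly (ii) implies (i).

To prove that (i) implies (iii), let $\mathfrak c(E)$ be the supremum of the volumes of all parallelepipeds in $\Sigma_E$ of diameter at most $1/2$. By (S1) and (S2) there is a rational $\kappa_*$ with
\begin{equation}\label{kstar}
 cE^{\kappa_*}\le\mathfrak c(E)\le CE^{\kappa_*},
\end{equation}
and $\kappa_*\ge\kv$. In (a) and (b) we show that $\kappa_*>\kv$ implies $\kl>\kv$. In (c) we show that $\kappa_*=\kv$ implies (iii).

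\smallskip
(a)\quad\emph{The Fermi sea has small energy if $\kappa_*>\kv$.}\quad
We regard $\Sigma:=\Sigma_E$ as a subset of $[0,1[^d$ and claim that, for some $\sigma>0$,
\begin{equation}\label{smallenergy}
 \cE(\Sigma)\le E^\sigma|\Sigma|^3 .
\end{equation}
Fix $\eps\in\,]0,1[$ such that $(1+\eps)\big(\kv+(d+1)\eps\big)<\kappa_*$. Divide $\R^d$ into a grid of cubes $Q$ of side $E^\eps$. For each $Q$ that meets $\Sigma$, a large fixed dilate of $Q$ lies in a chart. On this dilate, $p$ and $q$ differ by at most $E^{\nu+1}$ from Taylor polynomials $\tilde p$ and $\tilde q$ whose degree is independent of $E$. By \eqref{pq}, the set $\Sigma\cap Q$ is a disjoint union of at most $C|\ln E|$ pieces
\[
 S=\Sigma\cap Q\cap\{q_0\le q<2q_0\},\qquad q_0\ge E^{\nu-1}.
\]
On such a piece, $|\tilde p|\le CEq_0$ and $\tilde q\ge q_0/2$.

Suppose that $|S|\ge E^{(d+1)\eps}|\Sigma|$ and $\cE(S)\ge E^{\sigma_1}|S|^3$. Lemma~\ref{inverse} gives a parallelepiped $K$ with centre in $S$ on which $|\tilde p|\le CEq_0$. By Markov's inequality for polynomials, $K$ contains a parallelepiped $K'$ with $|K'|\ge c|K|$ on which $|\tilde q|\ge\frac12\max_K|\tilde q|\ge q_0/4$. By \eqref{pq} we have $K'\subseteq\Sigma_{CE}$. Hence
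\[
 \mathfrak c(CE)\ge cE^{C\sigma_1}\big(E^{(d+1)\eps}|\Sigma|\big)^{1+\eps},
\]
where the constant in the exponent does not depend on $\sigma_1$. For a sufficiently small $\sigma_1>0$ this contradicts \eqref{kstar}. So every piece obeys $\cE(S)^{1/3}\le E^{\sigma_1/3}|S|+E^{(d+1)\eps}|\Sigma|$. As $\cE(S)^{1/4}$ is the $L^4$-norm of the Fourier transform of $\one_S$, the triangle inequality yields
\begin{equation}\label{onecube}
 \cE(\Sigma\cap Q)^{1/3}\le C|\ln E|^{4/3}\big(E^{\sigma_1/3}|\Sigma\cap Q|+E^{(d+1)\eps}|\Sigma|\big).
\end{equation}

The cubes have to be recombined without any loss, since $\sigma_1$ may be much smaller than $\eps$. Put $a_Q:=\cE(\Sigma\cap Q)^{1/4}$ and index the cubes by $\Z^d$. The function $\one_{\Sigma\cap Q}*\one_{\Sigma\cap Q'}$ is supported in $Q+Q'$ and has $L^2$-norm at most $a_Qa_{Q'}$. By Young's inequality on $\Z^d$,
\[
 \cE(\Sigma)\le C\|a*a\|_2^2\le C\|a\|_{4/3}^4=C\Big(\sum_Q\cE(\Sigma\cap Q)^{1/3}\Big)^3 .
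\]
At most $CE^{-d\eps}$ cubes meet $\Sigma$. Summing \eqref{onecube} therefore proves \eqref{smallenergy} for any $\sigma<\min\{\sigma_1,3\eps\}$.

\smallskip
(b)\quad\emph{Small energy improves the uncertainty principle.}\quad
Let $u\in\ell^2_\Sigma$ be a unit vector and put $\Lambda:=E^{-\sigma/6}$. Split $u=u_1+u_2$, where $\hat u_1$ is the restriction of $\hat u$ to the set on which $|\hat u|\le\Lambda|\Sigma|^{-1/2}$. We use $\|u_i\|_4^4=\|\hat u_i*\hat u_i\|_{L^2(\T^d)}^2$. On the one hand,
\[
 \|u_1\|_4^4\le C\Lambda^4|\Sigma|^{-2}\cE(\Sigma)\le CE^{\sigma/3}|\Sigma|.
\]
On the other hand, $\hat u_2$ is non-zero only on a set of measure at most $|\Sigma|/\Lambda^2$, so that
\[
 \|u_2\|_4^4\le\|\hat u_2\|_1^2\le E^{\sigma/3}|\Sigma| .
\]
Thus $\|\one_Au\|^4\le\#A\,\|u\|_4^4\le C\,\#A\,E^{\sigma/3}|\Sigma|$. We apply this with $C_1E$ in place of $E$. Lemma~\ref{upper} then gives $\kl\ge\kv+\sigma/3$.

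\smallskip
(c)\quad\emph{The optimal parallelepipeds do not move if $\kappa_*=\kv$.}\quad
By (S1) and (S2) we can choose parallelepipeds
\[
 K(E)=\theta(E)+T(E)[-1,1]^d\subseteq\Sigma_E,\qquad|K(E)|\ge\mathfrak c(E)/2,
\]
such that the entries of $\theta$ and $T$ belong to the ring $\mathcal O$ of convergent real power series in $z=E^{1/l}$, for some $l\in\mathbb N$. A dot denotes the derivation $E\,d/dE$.

We claim that the entries of $T^{-1}\dot\theta$ and $T^{-1}\dot T$ belong to $\mathcal O$. They are meromorphic in $z$. So if the claim fails, some component $b_j$ of $T^{-1}(\dot\theta+\dot Ts)$ equals $E^{-\beta}(\varphi(s)+o(1))$, with $\beta>0$ and an affine function $\varphi\not\equiv0$. Choose a slice $\{s_j=\text{const}\}$ of $[-1,1]^d$ on which $\varphi\not\equiv0$. The map $(E',s)\mapsto\theta(E')+T(E')s$ sends the product of $[E/2,E]$ and this slice into a bounded part of $\Sigma_E$. Its Jacobian has modulus $|b_j\det T|/E'$. By \eqref{area} we get $|\Sigma_E|\ge cE^{\kappa_*-\beta}$, which contradicts $\kv=\kappa_*$.

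The claim shows that the module $\mathcal L:=T\mathcal O^d\subseteq\mathcal O^d$ is invariant under the derivation and contains $\dot\theta$. It also contains $z^{i_0}\mathcal O^d$ for some $i_0$. The derivation multiplies $z^i$ by $i/l$. Applying suitable polynomials in it, we see that a series $\sum_iy_iz^i$ belongs to $\mathcal L$ if and only if each of its terms does. In particular, $\theta-\theta(0)\in\mathcal L$.

The spaces $\{e\in\R^d:z^ie\in\mathcal L\}$ increase with $i$ and exhaust $\R^d$. For a basis $e_1,\dots,e_d$ adapted to this flag we obtain $\mathcal L=\bigoplus_j\mathcal O\,E^{a_j}e_j$ with $a_j\ge0$. Let $T_0(E)$ be the matrix with columns $E^{a_j}e_j$. Then $T=T_0G$ with $G\in\mathrm{GL}_d(\mathcal O)$, and $\theta=\theta(0)+T_0y$ with $y\in\mathcal O^d$. Comparing determinants gives $\sum_ja_j=\kappa_*=\kv$. Finally,
\[
 K(E)=\theta(0)+T_0(E)\big(y(E)+G(E)[-1,1]^d\big),
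\]
and the set in brackets contains a fixed open set for all small $E$. This is a linear box of weight $\kv$.
\end{proof}

\begin{remark}
Lemma~\ref{lower} gives $\ku\le\kappa_*$ at every edge. We expect that $\kl=\ku=\kappa_*$ in general. The two theorems confirm this if $\kappa_*=\kv$, and under (H5) if $\iota=0$.
\end{remark}

\section{Proof of Theorem~\ref{curved}}\label{proof2}

We quote Guth's theorem on algebraic hypersurfaces of large visibility, together with his cylinder estimate \cite{Gu}. The seminorms below are his mollified directed volumes.

\begin{lemma}[Guth]\label{guth}
Let $Y\neq\varnothing$ be a finite set of unit lattice cubes in $\R^d$ and let $L\in\mathbb N$. There are seminorms $\|\cdot\|_Q$ on $\R^d$, $Q\in Y$, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $\big|\{v:|v|\le1,\ \|v\|_Q\le1\}\big|\le L^{-d}$ for every $Q\in Y$.
\item[\textup{(b)}] For every line with unit direction $v$ and every $r\ge1$, the sum of $\|v\|_Q$ over the cubes $Q\in Y$ within distance $r$ of the line is at most $C_dr^{d-1}L(\#Y)^{1/d}$.
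\end{enumerate}
\end{lemma}

After a permutation of the coordinates, $Z$ is locally the graph of a map $\Psi\colon\Omega\to\R^n$ which is analytic near a small closed cube $\Omega\subset\R^k$. The Hessians $\Gamma_j$ of its components represent the second fundamental form. So \eqref{defect} says that, everywhere on $\Omega$,
\begin{equation}\label{expand}
 \dim\Big(\sum_{j=1}^n\Gamma_jU\Big)\ge\dim U-\iota\qquad\text{for all subspaces }U\subseteq\R^k.
\end{equation}

\begin{lemma}\label{sublevel}
Let $L\ge1$ and let $B\subset\R^k$ be a symmetric convex body that contains the ball of radius $1/L$. Then, for all $g_1,\dots,g_n\in\R^k$,
\[
 \big|\{\xi\in\Omega:\ \nabla\Psi_j(\xi)-g_j\in B\text{ for all }j\}\big|\le CL^\iota|B| .
\]
\end{lemma}

\begin{proof}
By John's theorem we may take $B=\{y:\sum_ix_i^2(e_i\cdot y)^2\le1\}$, where the $e_i$ are orthonormal and $L\ge x_1\ge\dots\ge x_k>0$. On the set in question, each of the functions $\xi_i$ and $x_i\,e_i\cdot\nabla\Psi_j$ varies in an interval of length at most $2$. The sum of the tensor squares of their gradients is
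\[
 G=\one+\sum_{i,j}x_i^2\;\Gamma_je_i\otimes\Gamma_je_i .
\]
Let $1\le l\le k-\iota$. By \eqref{expand}, the vectors $\Gamma_je_i$ with $i\le l+\iota$ span at least $l$ dimensions. Since $\Omega$ and the set of orthonormal frames are compact, the $l$-th largest eigenvalue of $G$ is at least $cx_{l+\iota}^2$. The remaining eigenvalues are at least $1$. Hence
\[
 (\det G)^{1/2}\ge c\prod_{i>\iota}x_i\ge cL^{-\iota}/|B|.
\]
By the Cauchy--Binet formula, at each point some $k$ of our functions have a Jacobian of at least this size. We split the set according to the choice of these functions and apply \eqref{area}.
\end{proof}

Let $\Omega'$ be the cube concentric with $\Omega$ and of half its side. For $f\in\ell^2(\Z^k)$ with $\supp\hat f\subseteq\Omega'$ we put
\[
 (\mathcal Uf)(x,t):=\int e^{2\pi i(x\cdot\xi+t\cdot\Psi(\xi))}\hat f(\xi)\,d\xi,\qquad(x,t)\in\Z^k\times\Z^n .
\]

\begin{lemma}\label{spread}
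Let $\eps\in\,]0,1/2[$ and let $R$ be large. If $A\subset\Z^k\times(\Z\cap[-R,R])^n$ and $\#A\le R^{n+(k-\iota)/2-5d\eps}$, then
\[
 \|\one_A\,\mathcal Uf\|^2\le C(\ln R)^2R^{n-\eps}\|f\|^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Wave packets.} Put $b:=R^{1/2}$. Cut $\hat f$ into pieces supported in the cubes of a grid of side $1/b$, with centres $\xi$. Expand each piece in a Fourier series on the doubled cube, and multiply the series by a smooth bump function which is $1$ on the original cube and supported in the doubled one. This gives $\mathcal Uf=\sum_wc_w\phi_w$, where $w=(\xi,y)$ and $y\in\frac b2\Z^k$. We normalise $f$ so that $\sum_w|c_w|^2=\|f\|^2=1$. For arbitrary coefficients and all $t$,
\begin{equation}\label{bessel}
 \Big\|\sum_wc'_w\phi_w(\,\cdot\,,t)\Big\|^2\le C\sum_w|c'_w|^2 .
\end{equation}
For $t\in[-R,R]^n$ and every $i\in\mathbb N$, integration by parts gives
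\begin{equation}\label{decay}
 |\phi_w(x,t)|\le C_iR^{-k/4}\big(1+|x-x_w(t)|/b\big)^{-i},\qquad x_w(t):=y-\sum_jt_j\nabla\Psi_j(\xi).
\end{equation}
In particular, $\sum_w|\phi_w|\le CR^{k/4}$. So the packets with $|c_w|\le R^{-k/2}$ contribute at most $CR^{-k/4}$ at each point, which is admissible. The other packets fall into at most $C\ln R$ classes. Each class has a parameter $1\le\cN\le R^k$ such that $\frac12\cN^{-1/2}<|c_w|\le\cN^{-1/2}$, and hence at most $4\cN$ members. It suffices to prove the bound, without the logarithm, for one class.

\emph{Step 2: Few packets pass through crowded cubes.} Tile $\R^k\times\R^n$ by cubes $Q$ of side $\rho:=R^{1/2+\eps}$, and set $L:=\lceil R/\rho\rceil$. We say that $w$ \emph{visits} $Q$ if $(x_w(t),t)$ lies in the concentric cube $5Q$ for some $t\in[-R,R]^n$. Each packet visits at most $CL^n$ cubes. Let $\mult Q$ be the number of visitors of $Q$, and put
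\[
 \mu:=R^{2d\eps+\iota/4}\cN^{1/2},\qquad Y:=\{Q:\mult Q>\mu\}.
\]
Then $\#Y\le C\cN L^n/\mu$. We claim that
\begin{equation}\label{incidences}
 I:=\sum_{Q\in Y}\mult Q\le CR^{-\eps}\cN L^n .
\end{equation}

We may assume $Y\ne\varnothing$. Rescale by $1/\rho$ and apply Lemma~\ref{guth}. With $s:=R^\eps(\#Y)^{1/d}$, define
\[
 B_Q:=\{v\in\R^d:|v|\le s,\ \|v\|_Q\le s\}.
\]
By (a) we have $|B_Q|\le s^dL^{-d}\le CR^{d\eps}\cN L^{-k}/\mu$. By (b), $B_Q$ contains the ball of radius $1/L$.

The plane of the packet $w$ is spanned by the vectors $v_j(w):=(-\nabla\Psi_j(\xi),\delta_j)$, where $\delta_1,\dots,\delta_n$ is the standard basis of $\R^n$. For each $j$, the cubes visited by $w$ lie within bounded distance of $CL^{n-1}$ lines parallel to $v_j(w)$. By (b), the sum of $\|v_j(w)\|_Q$ over the visited $Q\in Y$ is at most $CL^n(\#Y)^{1/d}$. Call a visit \emph{good} if $v_j(w)\in B_Q$ for all $j$. By Chebyshev's inequality, each packet has at most $CR^{-\eps}L^n$ visits to $Y$ that are not good.

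Fix a cube $Q\in Y$ with a good visit, and let $B:=B_Q\cap(\R^k\times\{0\})$. The convex hull of $B$ and the $\pm v_j(w)$ lies in $B_Q$, so that $|B|\le C|B_Q|$. For any two good visitors of $Q$, the vectors $\nabla\Psi_j(\xi)$ differ by an element of $2B$. As $1/b\le1/L$, this remains true, with $CB$ in place of $2B$, on their entire frequency cubes. By Lemma~\ref{sublevel}, at most $Cb^kL^\iota|B_Q|$ frequencies $\xi$ occur. Each frequency accounts for at most $C(\rho/b)^k$ visitors. The number of good visitors of $Q$ is therefore at most
\[
 C\rho^kL^\iota|B_Q|\le CR^{3d\eps+\iota/2}\cN/\mu=CR^{-d\eps}\mu\le\tfrac12\mult Q .
\]
Hence $I\le I/2+CR^{-\eps}\cN L^n$, which is \eqref{incidences}.

\emph{Step 3: Conclusion.} At each integer time $t\in[-R,R]^n$ we discard the packets for which $(x_w(t),t)$ lies in a cube of $Y$. By \eqref{bessel} and \eqref{incidences}, the squared norm of the discarded part, summed over $t$, is at most $C\cN^{-1}\rho^nI\le CR^{n-\eps}$.

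Now fix $(x,t)$ and consider the retained packets with $|x-x_w(t)|\le\rho$. If there is one, then all of them visit the cube that contains its centre, and this cube is not in $Y$. So there are at most $\mu$ of them. The remaining packets are negligible by \eqref{decay}. The retained part is thus bounded pointwise by
\[
 C\mu\,\cN^{-1/2}R^{-k/4}=CR^{2d\eps-(k-\iota)/4}.
\]
Its squared norm on $A$ is at most $CR^{n-d\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curved}]
(a)\quad\emph{Lower bound on $\kl$.}\quad
We verify \eqref{UP} with $R:=cE^{-1/2}$ and $n_*:=\lfloor R^{n+(k-\iota)/2-5d\eps}\rfloor$. By (H5), the set $\Sigma_{C_1E}$ is covered by a fixed finite number of sets of the form
\[
 \{(\xi,\zeta):\xi\in\Omega',\ |\zeta-\Psi(\xi)|\le1/R\}.
\]
It suffices to consider a function $u$ with Fourier support in one of them.

Tile $\Z^n$ by cubes $F$ of side $\lfloor R\rfloor$. Choose functions $\chi_F$ on $\Z^n$ with Fourier support in the ball of radius $1/R$, such that $|\chi_F|\ge1$ on $F$ and $\sum_F|\chi_F|^2\le C$. Let $t_F\in F$ and $u_F(x,t):=\chi_F(t)u(x,t)$. Substituting $\zeta=\Psi(\xi)+s$, we find
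\[
 u_F(x,t_F+t)=\int_{|s|\le2/R}e^{2\pi it\cdot s}(\mathcal Uf_s)(x,t)\,ds\qquad\text{with}\quad\int\|f_s\|^2\,ds=\|u_F\|^2 .
\]
Let $\#A\le n_*$. The Cauchy--Schwarz inequality in $s$ and Lemma~\ref{spread} give
\[
 \|\one_{A\cap(\Z^k\times F)}\,u\|^2\le C(\ln R)^2R^{-\eps}\|u_F\|^2 .
\]
Summing over $F$ proves \eqref{UP} for small $E$. We apply Lemma~\ref{upper} and let $\eps\searrow0$. This yields $\kl\ge n/2+(k-\iota)/4=(d+n-\iota)/4$.

\smallskip
(b)\quad\emph{Upper bound on $\ku$.}\quad
Let $\theta_0$, $U$ and $W$ attain the maximum in \eqref{defect}. Choose a basis $e_1,\dots,e_k$ of $T_{\theta_0}Z$ that contains bases of both $U$ and $W$. Put
\[
 w_i:=\one_U(e_i)+\one_W(e_i)-1\in\{-1,0,1\},\qquad a_i:=\tfrac14-\tfrac{1}{12}w_i\ge\tfrac16 .
\]
Then $\sum_iw_i=\iota$. If $w_i+w_j>0$, one of $e_i,e_j$ lies in $U\cap W$ and the other one in $U\cup W$. In that case $\II_{\theta_0}(e_i,e_j)=0$.

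Write $Z$ near $\theta_0$ as a graph over its tangent space. On the box with half-widths $E^{a_i}$, the quadratic terms of the graph function are $O(E^{1/2})$ by the preceding observation. The terms of higher order are $O(E^{1/2})$ because $a_i\ge1/6$. We add the $n$ normal directions, with exponents $1/2$. By (H5) this gives a linear box of weight $n/2+k/4-\iota/12$, and Lemma~\ref{lower} completes the proof.
\end{proof}

\appendix

\section{Traces and subanalytic sets}

The bounded covariant random operators form a von Neumann algebra on which $\tau$ is a normal trace, see e.g.\ \cite{LPV}. For projections $P$ and $Q$ in it, $P-P\wedge Q$ is equivalent to a subprojection of $\one-Q$. Hence
\begin{equation}\label{kaplansky}
 \tau(P)\le\tau(P\wedge Q)+\tau(\one-Q).
\end{equation}
For $P=\one_{]-\infty,E]}(H^\omega)$ and $Q=\one_{]E,\infty[}(H_0)$ we have $P\wedge Q=0$, because $V^\omega\ge0$. This shows that $N\le N_0$.

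We call a set or a map \emph{definable} if it is globally subanalytic. Polynomials are definable, and so are the restrictions of analytic functions to compact cubes. We use the following facts, see \cite{Dr,DM} for the first three and \cite{CLR} for the last one.
\begin{enumerate}
\item[(S1)] Definability is preserved by Boolean operations and projections, hence by quantifiers and suprema. A definable family of non-empty sets admits a definable selection.
\item[(S2)] A bounded definable function of $E>0$ is given, for small $E$, by a convergent power series in $E^{1/l}$ for some $l\in\mathbb N$.
\item[(S3)] The number of isolated points of the members of a definable family is bounded.
\item[(S4)] If $S_E$ is a definable family of uniformly bounded sets of positive measure, then $|S_E|\sim cE^{\kappa}|\ln E|^j$ as $E\searrow0$, with $c>0$, $\kappa\in\mathbb Q$ and $j\in\mathbb N_0$.
\end{enumerate}
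By the matrix representation in Sect.~\ref{reduction}, the sets $\Sigma_E\cap[-1,2]^d$ form a definable family for small $E$.

Finally, let $F$ range over a definable family of $C^1$-maps between open subsets of Euclidean spaces of equal dimension. A point where $\det DF\ne0$ is isolated in its fibre. So (S3) and the area formula give
\begin{equation}\label{area}
 \int_S|\det DF|\le C\,|F(S)|
\end{equation}
for all measurable $S$, with a constant that depends only on the family.

\end{document}
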